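# A Complexity Dichotomy for Simultaneous Planarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the sunflower case of Simultaneous Embedding with Fixed Edges (SEFE), we are given $k$ graphs, any two of which intersect in the same shared graph $G$, and we look for planar drawings that agree on $G$. The problem was recently shown to be polynomial for $k=2$, and it is NP-complete for $k\ge 3$.

In this work, we identify the source of this hardness. Call a vertex a *hub* if it lies in at least four blocks of $G$. We show that SEFE is polynomial for every number of graphs if $G$ has no hub. Conversely, for every planar graph $H$ with a hub, SEFE is NP-complete for $k=3$ when $G$ consists of copies of $H$. This classifies all classes of shared graphs that are closed under disjoint union, and we also classify all classes closed under induced subgraphs. More generally, SEFE is FPT and has a polynomial kernel with respect to the total number of blocks at hubs. Regarding the union graph, SEFE is FPT with respect to its treewidth plus $k$ plus the maximum number of blocks at a vertex of $G$, and none of these three parameters can be dropped. Finally, SEFE is NP-complete for $k=3$ even if $G$ is a tree and the union graph has maximum degree 4, which answers a question of Fink, Pfretzschner, and Rutter. All our algorithms rest on a new Hanani–Tutte theorem.

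## 1 Introduction

Let $G_1,\dots,G_k$ be graphs on a vertex set $V$ such that $G_i\cap G_j$ is the same *shared graph* $G$ for all $i\neq j$. A *simultaneous drawing* consists of a planar drawing of each $G_i$ such that all these drawings agree on $G$. Deciding whether one exists is the *sunflower case* of Simultaneous Embedding with Fixed Edges. We consider only this case and call it SEFE. The number $k$ belongs to the input unless we fix it explicitly. Simultaneous drawings are used to compare versions of a network, and many constrained planarity problems reduce to SEFE [19].

For two graphs, the case of a connected shared graph was solved first [13, 3], and Fink, Pfretzschner, and Rutter [11] recently gave a cubic algorithm for the general case. For three graphs, SEFE is NP-complete [14, 19], even if $G$ is a star [1]. The question that remains is which shared graphs keep the problem tractable when $k\geq 3$. Polynomial algorithms are known if $G$ is biconnected [2, 15] and, more generally, if each component of $G$ is biconnected, has maximum degree 3, or is outerplanar with cutvertices of degree at most 3 [19, 4].

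Fink, Pfretzschner, and Rutter [10] approached this question through parameterized complexity. They gave FPT algorithms for two pairs of parameters of $G$: the vertex cover number $\operatorname{vc}(G)$ plus the maximum number $\Delta_1$ of degree-1 neighbors, and the number of cutvertices $\operatorname{cv}(G)$ plus the maximum degree $\Delta$. They also proved hardness for maximum degree 4 with unboundedly many graphs, and asked whether bounded degree helps when $k$ is bounded. For the *union graph* $G^\cup=G_1\cup\dots\cup G_k$, Depian et al. showed that SEFE is FPT with respect to the feedback edge set number [7] and with respect to the vertex integrity plus $k$ [8]. They also showed NP-hardness for $k=3$ and pathwidth at most 5 [8].

In this work, we show that one local structure is responsible for the hardness. Let $b(v)$ be the number of blocks of $G$ that contain $v$, and let $b(G)=\max_v b(v)$. We call $v$ a *hub* if $b(v)\ge4$. The *hub weight* $\operatorname{hw}(G)$ is the sum of $b(v)$ over all hubs. Table 1 summarizes our results.

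| Restriction or parameter | Fixed $k\ge3$ | $k$ part of the input |
|---|---|---|
| $G$ has no hub | P (Thm. 9) | P (Thm. 9) |
| $G$ consists of copies of a fixed planar graph with a hub | NP-complete (Thm. 10) | NP-complete (Thm. 10) |
| $\operatorname{hw}(G)$ | FPT, polynomial kernel (Thm. 9) | FPT, polynomial kernel (Thm. 9) |
| $G$ is a tree, $G^\cup$ has maximum degree 4 | NP-complete (Thm. 11) | NP-complete [10] |
| $\operatorname{tw}(G^\cup)$ | para-NP-hard [8] | para-NP-hard [7] |
| $\operatorname{tw}(G^\cup)+b(G)$ | FPT (Thm. 16) | para-NP-hard (Thm. 17) |

*Table 1: The complexity of SEFE.*

The first row contains all the polynomial classes of shared graphs listed above, and it places no bound on the degree of cutvertices. The third row contains both FPT results of [10] for the shared graph and strengthens them to polynomial kernels.

In Section 3, we prove the structural theorem behind our algorithms. Schaefer [19] proposed to test simultaneous planarity by asking only that independent edges of the same input graph cross evenly, which is a linear condition over $\mathbb F_2$. He proved that this suffices when every component of $G$ is biconnected or has maximum degree 3. We show that, for every shared graph, the only missing condition is that the blocks at each hub have a cyclic order. Our proof clears a cycle of crossings, as in the proof of the Hanani–Tutte theorem by Pelsmajer, Schaefer, and Štefankovič [18], and it keeps track of rotations, as in the unified Hanani–Tutte theorem [12]. The new step is to replace cycles by stars in an order for which one edge per block controls the whole rotation. In Section 4, we derive the algorithm for the hub weight, the hardness results, and the dichotomy (Theorem 12). In Section 5, we turn to the treewidth of the union graph.

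## 2 Preliminaries

All graphs are simple. A *block* is a maximal biconnected subgraph or a bridge. Thus $b(v)$ is the number of components of $G-v$ that contain a neighbor of $v$. We write $\operatorname{fes}(G)$ for the feedback edge set number, which is the dimension of the cycle space of $G$. Two edges are *independent* if they have no common endpoint. A *theta graph* consists of three internally disjoint paths between two vertices.

**Parameterized Complexity.** We use the standard notions of fixed-parameter tractability (FPT), para-NP-hardness, kernels, nice tree decompositions, and the Exponential Time Hypothesis (ETH); see [6]. The size of an instance is denoted by $n$.

**Drawings.** We draw graphs on the oriented sphere. Edges are simple polygonal curves in general position, and they may cross. The *rotation* of a vertex is the clockwise cyclic order of its edges. We write $\operatorname{cr}(e,f)\in\mathbb F_2$ for the parity of the number of crossings of $e$ and $f$. If an operation makes an edge cross itself, we remove the self-crossing by reconnecting the curve locally. This changes neither the rotations nor the crossings with other edges.

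To *pull* an edge $g$ over a vertex $v$, we reroute a short piece of $g$ along a curve towards $v$, around $v$, and back. This changes $\operatorname{cr}(g,h)$ for the edges $h\ne g$ at $v$. It preserves all other parities and all rotations. We allow $v$ to be an endpoint of $g$.

We use Schaefer's Hanani–Tutte theorem for partially embedded planarity.

**Theorem 1** ([19])**.** *Let $H$ be drawn such that any two independent edges cross evenly, and let $F$ be a subgraph in which no two edges cross. Then $H$ has a planar drawing that coincides with the given drawing on $F$.*

**SEFE.** Let $E$ be the edge set of $G^\cup$. Each edge is either *shared* or *exclusive* to one $G_i$. Two edges are *related* if some $G_i$ contains both, so a shared edge is related to all edges. We regard a simultaneous drawing as a drawing of $G^\cup$ in which no two related edges cross. SEFE is in NP [14]. If $G$ is a forest, then planar drawings of the input graphs that induce the same rotations on $G$ can be combined into a simultaneous drawing [17].

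## 3 A Hanani–Tutte Theorem

A drawing of $G^\cup$ is a *$\mathbb Z_2$-drawing* if any two related independent edges cross evenly. Since adjacent edges may cross oddly, we correct the rotations by the crossing parities. For three edges $a,b,c$ at a common vertex, let $[a,b,c]=1$ if they occur in this clockwise order, and let $[a,b,c]=0$ otherwise. Define
$$\omega(a,b,c)=[a,b,c]+\operatorname{cr}(a,b)+\operatorname{cr}(b,c)+\operatorname{cr}(a,c)\in\mathbb F_2 .$$
A set $R$ of edges at a vertex is *ordered* if it has a cyclic order in which $a,b,c$ occur in this order exactly when $\omega(a,b,c)=1$. We call this cyclic order the *induced order*. Sets of at most three edges are ordered, and so are subsets of ordered sets. In a simultaneous drawing, the shared edges at every vertex are ordered.

Fix $r\in R$ and write $a\to b$ if $\omega(r,a,b)=1$. This defines a tournament on $R\setminus\{r\}$. A direct check gives $\omega(a,b,c)=\omega(r,a,b)+\omega(r,b,c)+\omega(r,a,c)$. Hence $R$ is ordered if and only if this tournament is transitive.

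### 3.1 Redrawing Steps

The next two lemmas collect standard redrawing operations; compare [18, 12].

**Lemma 2.** *Let $e$ be an edge at $v$, and let $\pi$ be a cyclic order of the edges at $v$. We can redraw these edges near $v$ such that $v$ has rotation $\pi$ and $e$ crosses every other edge at $v$ evenly. Only parities of pairs of edges at $v$ change, and $\omega$ does not change at any vertex. Afterwards, two further edges $g,g'$ at $v$ cross evenly if and only if $\pi$ and $\omega$ agree on $(e,g,g')$.*

*Proof.* We obtain the rotation $\pi$ by repeatedly swapping two consecutive edges, which adds one crossing between them. We then pull over $v$ each edge at $v$ that crosses $e$ oddly. For a triple at $v$, each of these operations changes zero or two of the four summands of $\omega$. Triples at other vertices are unaffected, because two edges share at most one endpoint. The last claim follows from the definition of $\omega(e,g,g')$. ∎

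**Lemma 3.** *Let $F$ be a forest in a drawn graph, and let $Y\supseteq E(F)$ be a set of edges that cross all edges of $F$ evenly. We can redraw the graph such that no edge of $Y$ crosses an edge of $F$, while keeping all rotations and crossing parities.*

*Proof.* Root each tree of $F$ and process its edges from the root downwards. Let $uv$ be the current edge, where $v$ is the child. We remove each crossing of $uv$ with an edge $g\in Y$ by pulling $g$ along $uv$ and over $v$. Each $g$ is pulled an even number of times, so no parity changes. An edge processed earlier does not cross $uv$ and is not incident to $v$. It is therefore neither moved nor crossed in this step. ∎

### 3.2 Frames and Guides

A *frame* of $G$ consists of a rooted spanning tree $T_B$ for each block $B$. The roots of different blocks are chosen independently. A frame determines a set of *guides* at each vertex $v$. For each block $B$ containing $v$, we take the edge from $v$ to its parent in $T_B$. If $v$ is the root of $T_B$, we instead take all edges of $T_B$ at $v$.

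Our goal is to show that it suffices for the guides to be ordered. We prove a stronger statement that allows induction. A simultaneous drawing *realizes* a $\mathbb Z_2$-drawing $D$ if, at every vertex whose shared edges are ordered in $D$, these edges occur in the induced order.

**Lemma 4.** *Let $G$ be a forest, and let $D$ be a $\mathbb Z_2$-drawing in which the shared edges at every vertex are ordered. Then some simultaneous drawing realizes $D$.*

*Proof.* At each vertex with a shared edge $e$, apply Lemma 2 with $e$ and a rotation that extends the induced order. Now any two shared edges cross evenly. By Lemma 3 with $F=G$ and $Y=E(G)$, we may assume that no two shared edges cross. Theorem 1 extends this drawing of $G$ to a planar drawing of each $G_i$. ∎

**Lemma 5.** *Let $B$ be a block that is not a bridge. Then $B$ contains a cycle $C$ through the root of $T_B$ such that, at every vertex of $C$, at least one of the two edges of $C$ is a guide.*

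*Proof.* Let $\rho$ be the root, and let $U$ be the vertex set of the subtree of one of its children. Since $B$ is biconnected, some edge of $B$ outside $T_B$ has exactly one endpoint in $U$. Its fundamental cycle passes through $\rho$ and contains a tree edge at $\rho$. It also contains the parent edge of each of its other vertices. ∎

### 3.3 Cutting Along Cycles

**Theorem 6.** *Let $D$ be a $\mathbb Z_2$-drawing of $G^\cup$. Suppose that, for some frame of $G$, the guides at every vertex are ordered in $D$. Then some simultaneous drawing realizes $D$.*

*Proof.* We use induction on $\operatorname{fes}(G)$. If $G$ is a forest, then every shared edge is a guide at both ends, and Lemma 4 applies. Otherwise, let $C=x_1\dots x_m$ be a cycle from Lemma 5, and let $B$ be its block. For a vertex $x$ of $C$, let $e_x$ and $f_x$ be its edges to the next and the previous vertex of $C$.

*Splitting the drawing.* At each vertex $x$ of $C$, apply Lemma 2 with the edge $e_x$ and the following rotation: first $e_x$, then the edges $g$ with $\omega(e_x,g,f_x)=1$, then $f_x$, and then the remaining edges. Afterwards, both $e_x$ and $f_x$ cross all other edges at $x$ evenly. The edges of $C$ are shared, so they also cross all edges independent of them evenly. By Lemma 3 with $Y=E$, we may assume that no edge crosses the path $P=x_1\dots x_m$. None of these steps changes $\omega$.

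Now $C$ is a simple closed curve, and every other edge crosses it evenly. Hence each edge outside $C$ starts and ends on the same side of $C$. We call the edge *right* or *left* accordingly. An edge $g\notin E(C)$ at $x\in V(C)$ is right exactly if $\omega(e_x,g,f_x)=1$. Each vertex outside $C$ lies on the same side as all its edges.

We form the *right instance* as follows. Delete the edges of $C$ and all left edges and vertices. Add a vertex $z$ and a shared edge $s_x=zx$ for each $x\in V(C)$. Draw this star in a thin strip along the left side of $P$. It has no crossings, since no edge crosses $P$ and the remaining edges leave $C$ to the right. The result $D^r$ is a $\mathbb Z_2$-drawing, and the edges at $z$ are ordered in it. The *left instance* and its drawing $D^\ell$ are defined symmetrically.

Let $g,g'$ be right edges at $x\in V(C)$. The edges $s_x,e_x,f_x$ cross $g$ and $g'$ evenly, and they lie outside the interval of right edges in the rotation of $x$. Therefore
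$$\omega_{D^r}(s_x,g,g')=\omega_D(e_x,g,g')=\omega_D(f_x,g,g'). \tag{1}$$
On triples of old edges, $\omega_{D^r}$ agrees with $\omega_D$. The same holds for $D^\ell$.

Replacing $E(C)$ by the star preserves the numbers of edges and components of $G$ and adds one vertex. Both new shared graphs are subgraphs of the result, so their feedback edge set numbers are smaller than $\operatorname{fes}(G)$.

*Constructing the frames.* By symmetry, we only consider the right instance. A block other than $B$ meets $C$ in at most one vertex, so it lies entirely on one side. Let $B'$ consist of the star and the right part of $B$. No path outside $B'$ joins two of its vertices, because $B$ is a block of $G$. Hence the new blocks are the blocks of $B'$ and the old blocks other than $B$ on the right side. The old blocks keep their trees.

No vertex $w\ne z$ is a cutvertex of $B'$. Indeed, a component of $B'-w$ that avoids $z$ contains no vertex of $C$, so $w$ would separate it from $C-w$ in $B$. Thus every block of $B'$ contains $z$, and every other vertex of $B'$ lies in exactly one of these blocks.

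The root of $T_B$ lies on $C$. Hence the star, together with the parent edges of the right vertices of $B-V(C)$, forms a spanning tree of $B'$. We root it at $z$ and restrict it to the blocks of $B'$. This completes a frame.

We check that its guides are ordered in $D^r$.

- At $z$, all edges are ordered.
- At an old vertex outside $C$, the guides and $\omega$ are unchanged.
- At $x\in V(C)$, the guides are $s_x$ and some old guides. By Lemma 5, one of $e_x,f_x$ was an old guide. So the new guides are ordered by (1).

*Merging the solutions.* By induction, there are simultaneous drawings $\Gamma^r$ and $\Gamma^\ell$ that realize $D^r$ and $D^\ell$. In $\Gamma^r$, the star has no crossings and $z$ has the same rotation as in $D^r$. Thicken the star to a closed disk that meets the rest of $\Gamma^r$ only in the points $x_1,\dots,x_m$ on its boundary. This boundary is a drawing of $C$ that has the disk on its left. Removing the interior of the disk leaves a simultaneous drawing of $C$ and the right edges and vertices, in a disk to the right of $C$. Likewise, $\Gamma^\ell$ yields a drawing in a disk to the left of $C$. Gluing the two disks along $C$ gives a simultaneous drawing $\Gamma$ of $G^\cup$.

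It remains to show that $\Gamma$ realizes $D$. For vertices outside $C$, this is inherited from $\Gamma^r$ and $\Gamma^\ell$. Suppose that the shared edges at $x\in V(C)$ are ordered in $D$, with induced order $e_x,\sigma,f_x,\sigma'$. Then $\sigma$ lists the right shared edges at $x$, and $\sigma'$ lists the left ones. By (1), the shared edges at $x$ are ordered in $D^r$ and $D^\ell$, with induced orders $s_x,\sigma$ and $s_x,\sigma'$. Hence their order in $\Gamma$ is $e_x,\sigma,f_x,\sigma'$. ∎

From now on, we fix a frame in which every $T_B$ is a depth-first search tree. The root of such a tree has exactly one child. Each vertex $v$ therefore has exactly $b(v)$ guides, one in each of its blocks. If $v$ is not a hub, its at most three guides are automatically ordered.

**Corollary 7.** *An instance of SEFE is a yes-instance if and only if it has a $\mathbb Z_2$-drawing in which the guides at every hub are ordered. In particular, if $G$ has no hub, then a $\mathbb Z_2$-drawing exists if and only if a simultaneous drawing exists.*

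## 4 Parameters of the Shared Graph

We first turn Corollary 7 into an algorithm. We then show that every hub is a source of hardness.

### 4.1 Hub Weight

Fix a guide $r_v$ at each hub $v$. The *hub vector* of a drawing lists the values $\omega(r_v,g,g')$ for all hubs $v$ and all pairs $g,g'$ of further guides at $v$, with each pair taken in one fixed order. It has at most $\operatorname{hw}(G)^2$ coordinates and encodes one tournament per hub. We call a vector *transitive* if all its tournaments are transitive.

Let $\mathcal A$ be the set of hub vectors of $\mathbb Z_2$-drawings. By Corollary 7, we have a yes-instance if and only if $\mathcal A$ contains a transitive vector. We describe $\mathcal A$ by the classical linear system for crossing parities; see [19].

**Lemma 8.** *The set $\mathcal A$ is empty or an affine space over $\mathbb F_2$. Equations describing it can be computed in polynomial time.*

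*Proof.* Fix a drawing $D_0$ of $G^\cup$, for example with straight edges and vertices in convex position. By Lemma 2, it suffices to consider drawings with the same rotations as $D_0$. For $x\colon E\times V\to\mathbb F_2$ and edges $e=ww'$ and $f=uu'$, let
$$\alpha_x(e,f)=x(e,u)+x(e,u')+x(f,w)+x(f,w').$$
We claim that the parity functions of these drawings are exactly the functions $\operatorname{cr}_{D_0}+\alpha_x$.

Given $x$, we obtain such a drawing by pulling $e$ over $v$ whenever $x(e,v)=1$. Conversely, let $D$ have the same rotations as $D_0$. After a homeomorphism, we may assume that both drawings lie in the plane and coincide in small disks around the vertices. Outside these disks, the two curves of an edge $e$ form a closed curve. Let $x(e,v)$ be the parity of its winding number around $v$. Exchanging one curve of $e$ for the other changes its crossing parity with any curve from $u$ to $u'$ by $x(e,u)+x(e,u')$. Exchanging all edges in turn proves the claim.

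Being a $\mathbb Z_2$-drawing is thus a system of linear equations in $x$, and the hub vector is an affine function of $x$. Gaussian elimination yields equations for $\mathcal A$. ∎

**Theorem 9.** *When $k$ is part of the input, SEFE can be solved in time*
$$n^{O(1)}+\operatorname{hw}(G)^{O(1)}\prod_{v\text{ hub}}\bigl(b(v)-1\bigr)!\,,$$
*and it admits a polynomial kernel with respect to $\operatorname{hw}(G)$. In particular, it is solvable in polynomial time if every vertex lies in at most three blocks of $G$.*

*Proof.* Compute at most $\operatorname{hw}(G)^2$ equations for $\mathcal A$, or find that $\mathcal A$ is empty. Then test each of the $\prod_v(b(v)-1)!$ transitive vectors.

The equations and the numbers $b(v)$ take $O(\operatorname{hw}(G)^4)$ bits. Deciding whether they admit a transitive solution is a problem in NP. A polynomial reduction from this problem to the NP-complete problem SEFE gives the kernel. ∎

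We have $\operatorname{hw}(G)\le\operatorname{cv}(G)\cdot\Delta$. Moreover, a planar graph has at most $3\operatorname{vc}(G)$ vertices of degree at least 3 [10, Lemma 1]. Each component of $G-v$ adjacent to $v$ either is a degree-1 neighbor of $v$ or contains an edge. Hence $\operatorname{hw}(G)\le 3\operatorname{vc}(G)(\operatorname{vc}(G)+\Delta_1)$. Theorem 9 therefore gives polynomial kernels for both parameterizations of the shared graph that were shown to be FPT in [10].

### 4.2 Maximum Degree

We reduce from Monotone NAE-3SAT. The input is a list of $m$ clauses, each a triple of not necessarily distinct variables. The task is to assign bits to the variables such that no clause receives three equal bits. This problem is NP-complete [20]. The standard reduction from 3SAT has linear size, so ETH excludes running time $2^{o(m)}$ [16].

We pass through an intermediate object. A *network* is a simple graph whose edges, called *links*, are properly colored with $1,2,3$. Each node is a *wire node* or a *clause node*, and clause nodes have degree 3. A *solution* assigns bits to the links such that the bits at each wire node are all equal and the bits at each clause node are not all equal.

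A formula yields an equivalent network of size $O(m)$. For a variable with $t$ occurrences, take a cycle of $3t$ wire nodes whose links are colored $1,2,3,1,2,3,\dots$. Each color is missing at $t$ of these nodes. For each clause, take a clause node. For $i=1,2,3$, link it in color $i$ to an unused node on the cycle of its $i$-th variable at which color $i$ is missing.

**Theorem 10.** *Fix $k\ge3$ and a planar graph $H$ with a hub. Then SEFE is NP-complete even if $G$ is a disjoint union of copies of $H$. Unless ETH fails, these instances cannot be solved in time $2^{o(\operatorname{hw}(G))}n^{O(1)}$.*

*Proof.* It suffices to consider $k=3$, since we can add input graphs equal to $G$. We start with $H=K_{1,4}$.

For each node $x$ of a network, create a shared star with center $v_x$ and leaves $a_x,b_x,c_x,d_x$. The node has one *port* for each color, which is an ordered pair of leaves. At a wire node, all three ports are $(a_x,b_x)$. At a clause node, the ports of colors $1,2,3$ are $(a_x,b_x)$, $(b_x,c_x)$, and $(c_x,a_x)$.

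Reading a rotation of $v_x$ clockwise from $d_x$ gives a linear order of $a_x,b_x,c_x$. A port $(p,q)$ has *value* 1 if $p$ precedes $q$, and value 0 otherwise. At a wire node, the rotations yield exactly the triples of equal values. At a clause node, they yield exactly the six other triples.

Let $xy$ be a link of color $i$, and let $(p,q)$ and $(p',q')$ be the ports of color $i$ at $x$ and $y$. Add the exclusive edges $pq'$, $qp'$, and $d_xd_y$ to $G_i$. This creates a theta graph between $v_x$ and $v_y$. Rotations at $v_x$ and $v_y$ are planar for this theta graph if and only if its three paths occur in opposite cyclic orders at the two vertices. This holds if and only if the two ports have the same value.

A simultaneous drawing therefore yields a solution of the network. Conversely, given a solution, choose rotations in which each port used by a link has the bit of that link. Each component of $G_i$ is a star or a theta graph with two pendant edges, so $G_i$ has a planar drawing with these rotations. As $G$ is a forest, we obtain a simultaneous drawing.

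Now let $H$ be any planar graph with a hub $v$. Choose neighbors $a,b,c,d$ of $v$ in four different blocks, and extend each star to a copy of $H$ accordingly. A simultaneous drawing of the new instance contains one of the old instance.

For the converse, take a simultaneous drawing of the old instance and consider one of its stars. For $w\in\{a,b,c,d\}$, let $H_w$ be the subgraph of $H$ induced by $v$ and the component of $H-v$ that contains $w$. It has a planar drawing with $vw$ on the outer face. Since nothing crosses $vw$, we can insert $H_w$ into a thin region along $vw$. The rest of $H$ fits into a small empty disk that touches $v$. Thus the two instances are equivalent.

Finally, both $n$ and $\operatorname{hw}(G)$ are in $O(m)$, which gives the lower bound. ∎

If $b(G)$ is bounded, Theorem 9 takes time $2^{O(\operatorname{hw}(G))}+n^{O(1)}$, so it is optimal under ETH in this case. Next, we make the shared graph connected. We use three stacks to avoid crossings, an idea familiar from three-page layouts of subdivisions [9].

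**Theorem 11.** *For every fixed $k\ge3$, SEFE is NP-complete even if $G$ is a tree and $G^\cup$ has maximum degree 4.*

*Proof.* Given a formula, we first construct an equivalent network together with a linear order of its nodes in which no two links of the same color alternate. We create the nodes from left to right and maintain three stacks of *tokens*, one token for each occurrence of a variable. When a node pops a token from stack $i$, we link it in color $i$ to the node that pushed this token. There are three phases.

1. For each variable, create a path of consecutive wire nodes, one per occurrence, whose links alternate between colors 2 and 3. Each of these nodes pushes its token onto stack 1.
2. Rearrange the tokens until stack $i$ holds the $i$-th occurrences of all clauses, in the order of the clauses. Each move is a new wire node that pops a token from one stack and pushes it onto another.
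3. For each clause, create a clause node that pops one token from each stack.

The second phase needs only polynomially many moves. To swap two neighboring tokens of stack 1, put the tokens above them aside, move the two tokens to different stacks, return them with the former upper token first, and restore the rest. We can thus sort stack 1 and then distribute its tokens.

Each node pushes at most one token and has at most one link of each color, so we obtain a network. It is equivalent to the formula. The stack discipline ensures that links of the same color do not alternate.

Construct the instance for $H=K_{1,4}$ from the proof of Theorem 10, but omit the edges $d_xd_y$. Instead, connect all vertices $d_x$ by a shared path in the order of the nodes. Then $G$ is a tree and $G^\cup$ has maximum degree 4. Each link still gives a theta graph in its input graph, now using a part of the shared path. Hence a simultaneous drawing yields a solution.

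Conversely, given a solution, draw the path horizontally and the stars above it, with the leaves $a_x,b_x,c_x$ on a second horizontal line. Order the leaves of each star so that its ports have the required values. Draw the exclusive edges as semicircles above this line. The two edges of a link are nested, since its ports have equal values. Edges of different links of the same color do not cross, since these links have no common node and do not alternate. We thus have a simultaneous drawing. ∎

This settles the cases that were left open for fixed $k$ in [10, Figure 2].

### 4.3 Putting Things Together

For a class $\mathcal G$ of planar graphs, let $\mathrm{SEFE}(\mathcal G)$ be the restriction of SEFE to instances with $G\in\mathcal G$. For $k\le2$, this problem is always polynomial [11].

**Theorem 12.** *Let $k\ge3$ be fixed, or let $k$ be part of the input.*

1. *Let $\mathcal G$ be closed under disjoint union. Then $\mathrm{SEFE}(\mathcal G)$ is polynomial if no graph in $\mathcal G$ has a hub, and it is NP-hard otherwise.*
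2. *Let $\mathcal G$ be closed under induced subgraphs. Then $\mathrm{SEFE}(\mathcal G)$ is NP-hard if $\mathcal G$ contains all stars or all disjoint unions of copies of $K_{1,4}$. Otherwise, the hub weight is bounded on $\mathcal G$, and $\mathrm{SEFE}(\mathcal G)$ is polynomial.*

*Proof.* The first statement follows from Theorems 9 and 10. The hardness in the second statement follows from Theorem 10 and from the NP-completeness for stars and every fixed $k\geq3$ [1].

In the remaining case, there is an $r$ such that no graph in $\mathcal G$ contains $K_{1,r}$ or $r$ disjoint copies of $K_{1,4}$ as an induced subgraph. Since planar graphs are 6-colorable, all degrees are below $6r$. A hub induces a $K_{1,4}$ together with four neighbors from different blocks. For hubs at distance at least 4, these stars are disjoint and not adjacent. So there are fewer than $r$ hubs at pairwise distance at least 4. As the degree is bounded, the number of hubs and the hub weight are bounded, and Theorem 9 applies. ∎

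In particular, consider any parameter of the shared graph that does not increase under taking induced subgraphs. Either SEFE is para-NP-hard for this parameter, already for $k=3$, or the hub weight is bounded by a function of it.

## 5 Parameters of the Union Graph

We now allow arbitrarily many hubs and show that SEFE is FPT with respect to $\operatorname{tw}(G^\cup)+k+b(G)$. The plan is to prove that a small separator of $G^\cup$ transmits only few bits of the hub vector, even if its vertices have high degree. We assume $\mathcal A\ne\emptyset$ and let $\Lambda$ be the linear space of which $\mathcal A$ is a translate.

### 5.1 A Local Description of Hub Vectors

We identify edge sets with vectors in $\mathbb F_2^E$. Let $\mathcal H=\{G,G_1,\dots,G_k,G^\cup\}$, and let $\mathcal Z(H)$ be the cycle space of $H$. A *form* is an alternating bilinear form on $\mathbb F_2^E$, that is, a symmetric matrix with zero diagonal. For a form $y$, let $h(y)$ be the vector with coordinates $y(r_v,g)+y(r_v,g')+y(g,g')$, indexed like a hub vector. By the proof of Lemma 8,
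$$\Lambda=\{h(\alpha_x):\alpha_x\text{ vanishes on all related independent pairs of edges}\}.$$

A form $y$ is *local* if it vanishes on all independent pairs of edges. In this case, $y=\sum_v y_v$, where $y_v$ retains only the entries for pairs of edges at $v$. A local form is *admissible* if it vanishes on $\mathcal Z(G)\times\mathcal Z(G^\cup)$ and on each $\mathcal Z(G_i)\times\mathcal Z(G_i)$. This follows the use of intersection forms by Cairns and Nikolayevsky [5].

**Lemma 13.** *We have $\Lambda=\{h(y): y\text{ is admissible}\}$.*

*Proof.* Let $\partial$ map an edge set to its set of odd-degree vertices, and extend $x$ bilinearly. Then $\alpha_x(Z,Z')=x(Z,\partial Z')+x(Z',\partial Z)$, so $\alpha_x$ vanishes on $\mathcal Z(G^\cup)\times\mathcal Z(G^\cup)$.

Every form $\alpha$ that vanishes there equals some $\alpha_x$. To see this, choose a basis $u_1,u_2,\dots$ of $\mathbb F_2^E$ that starts with a basis of $\mathcal Z(G^\cup)$. Define a bilinear map by $x'(u_i,u_j)=\alpha(u_i,u_j)$ for $i<j$ and $x'(u_i,u_j)=0$ otherwise. It vanishes when its second argument lies in $\ker\partial$. Hence $x'(Z,Z')=x(Z,\partial Z')$ for some $x$, and $\alpha=\alpha_x$.

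Now let $\alpha_x$ vanish on related independent pairs. Setting its entries for unrelated pairs to zero gives an admissible form $y$ with $h(y)=h(\alpha_x)$.

Conversely, let $y$ be admissible. It suffices to find a form $\gamma$ that vanishes on related pairs and agrees with $y$ on $\mathcal Z(G^\cup)\times\mathcal Z(G^\cup)$. Then $y+\gamma$ is some $\alpha_x$, it vanishes on related independent pairs, and $h(y+\gamma)=h(y)$.

Deleting the shared edges maps $\mathbb F_2^E$ onto $U=U_1\oplus\dots\oplus U_k$, where $U_i$ is spanned by the exclusive edges of $G_i$. Let $W$ be the image of $\mathcal Z(G^\cup)$. Then $W\cap U_i$ is the image of $\mathcal Z(G_i)$. Since $y$ is admissible, it descends to a linear functional on $\bigwedge^2W$ that vanishes on each $\bigwedge^2(W\cap U_i)$.

View $\bigwedge^2U$ as the space of alternating matrices. Then $\bigwedge^2W$ consists of the matrices whose columns lie in $W$. If such a matrix is block diagonal, the columns of its $i$-th block lie in $W\cap U_i$. Hence our functional vanishes on $\bigwedge^2W\cap\bigoplus_i\bigwedge^2U_i$. It therefore extends to a functional on $\bigwedge^2U$ that vanishes on each $\bigwedge^2U_i$. Its pullback to $\mathbb F_2^E$ is the desired form $\gamma$. ∎

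### 5.2 Folding One Side of a Separator

Let $I$ and $S$ be disjoint vertex sets such that all neighbors of $I$ in $G^\cup$ lie in $I\cup S$. In this section, *bounded* means bounded by a computable function of $k$, $|S|$, and $b(G)$.

Let $E_S$ be the set of edges between $S$ and $I$. For $H\in\mathcal H$, we call the components of $H[I]$ the *$H$-parts*. An edge of $H$ in $E_S$ *enters* the $H$-part that contains its endpoint in $I$. Let $L_H$ be the space of all subsets of $E_S\cap E(H)$ that enter each $H$-part an even number of times. It is spanned by the sums of two edges that enter the same $H$-part, and $L_G\subseteq L_{G_i}\subseteq L_{G^\cup}$. Two vectors are *$H$-congruent* if their sum lies in $L_H$.

**Lemma 14.** *In a yes-instance, there is a linear map $\psi\colon\mathbb F_2^{E_S}\to\mathbb F_2^{E_S}$ of bounded rank with the following properties.*

*(a) Each edge at $s\in S$ is mapped to a sum of an odd number of edges at $s$.*

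*(b) For every $H\in\mathcal H$, we have $\psi(L_H)\subseteq L_H$.*

*Proof.* For (b), we have to ensure that edges entering the same $H$-part have $H$-congruent images. Fix a simultaneous drawing. We ignore $G$-parts that are not entered by any shared edge.

*Pinning parts.* A $G$-part is a *$\tau$-strand* if the vertices of $S$ from which it is entered form a set $\tau$ of size two. All other $G$-parts are *special*. A special part entered only from $s$ is a component of $G-s$, so there are at most $b(G)\cdot|S|$ such parts in total. By planarity, at most $2|S|$ parts are entered from three or more vertices. We *pin* all special parts.

For a pair $\tau=\{s,s'\}$, choose a shared path from $s$ to $s'$ through each $\tau$-strand. Number the $\tau$-strands $K_1,\dots,K_t$ in the cyclic order of these paths around $s$. No edge crosses the paths, and they divide the sphere into regions, each bounded by at most two paths. We pin $K_1$ and $K_t$. We also pin each $\tau$-strand whose path bounds a region that contains a special part or a vertex of $S\setminus\tau$. Overall, the number of pinned parts is bounded. Every $H$-part $Q$ has the following two properties.

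**(P1)** The $\tau$-strands in $Q$ form a cyclic interval. Otherwise, the paths of two strands outside $Q$ would form a shared cycle that separates $Q$.

**(P2)** Suppose that $Q$ contains a $\tau$-strand, and that $Q$ contains a special part or is entered from $S\setminus\tau$. Then $Q$ contains a pinned $\tau$-strand. Indeed, walk through $Q$ from that special part or vertex towards one of the chosen paths. The first chosen path that we meet belongs to a pinned strand.

*Shared edges.* For each $G$-part $K$ and each $s\in S$ from which it is entered, choose a shared edge $e_s(K)$ from $s$ to $K$. All shared edges from $s$ to $K$ will have the same image. If $K$ is pinned, this image is $e_s(K)$.

Let $K_p$ and $K_q$ with $p<q$ be pinned $\tau$-strands with no pinned strand between them. For $p\le j<q$ and $s\in\tau$, let $d_s^j=e_s(K_j)+e_s(K_{j+1})$. The *type* of $j$ is the set of graphs $H\in\mathcal H$ for which $K_j$ and $K_{j+1}$ lie in the same $H$-part. If $j$ is the first index of its type in this range, let $\psi(d_s^j)$ be the sum of the $d_s^i$ over all indices $i$ of this type in the range. Otherwise, let $\psi(d_s^j)=0$.

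These images sum to $e_s(K_p)+e_s(K_q)$. They are thus consistent with the images of the pinned strands, and they determine $\psi(e_s(K_j))$ for all $j$. Property (a) holds, and the number of distinct images is bounded. We use the same coefficients at both vertices $s,s'$ of $\tau$, so the images of $e_s(K_j)$ and $e_{s'}(K_j)$ are $G$-congruent. Moreover, $\psi(d_s^j)\in L_H$ whenever $H$ belongs to the type of $j$.

Let $Q$ be an $H$-part. Call a maximal sequence $K_i,K_{i+1},\dots,K_j$ of $\tau$-strands in $Q$ a *run*. We have just shown that the shared edges entering a run have $H$-congruent images. If $Q$ contains two runs, or a run and a special part, then every run in $Q$ contains a pinned strand by (P1) and (P2). The images for pinned parts of $Q$ are themselves edges that enter $Q$. This proves the following.

**(P3)** The shared edges that enter an $H$-part $Q$ have $H$-congruent images. If $Q$ contains a pinned part, these images are $H$-congruent to every edge of $H$ that enters $Q$.

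*Exclusive edges.* For a $G_i$-part $Q$, let $N(Q)$ be the set of vertices from which $Q$ is entered. For each $s\in N(Q)$, fix an edge $e_s(Q)$ of $G_i$ from $s$ to $Q$. Now let $g$ be an exclusive edge of $G_i$ that enters $Q$ from $s$, and let $R$ be the $G^\cup$-part containing $Q$. We distinguish four cases.

1. A shared edge enters $Q$ from $s$. We give $g$ the image of one such edge.
2. Shared edges enter $Q$, but not from $s$. Then $Q$ contains a pinned part by (P2). We set $\psi(g)=e_s(Q)$.
3. No shared edge enters $Q$, some shared edge enters $R$, and $R$ contains no pinned part. Then $R$ contains a $\tau$-strand, and it is entered only from $\tau$ by (P2). We fix one such strand $K_R$ and set $\psi(g)=\psi(e_s(K_R))$.
4. No shared edge enters $Q$, and either $R$ contains a pinned part or no shared edge enters $R$. In the former case, let $R^*=R$. In the latter case, the *profile* of $R$ is the set of all pairs $(j,N(Q'))$ with $Q'$ a $G_j$-part in $R$. Let $R^*$ be a fixed representative of the $G^\cup$-parts that have this profile and are not entered by a shared edge. In both cases, choose a $G_i$-part $Q^*\subseteq R^*$ with $N(Q^*)=N(Q)$, depending only on $R^*$, $i$, and $N(Q)$. We set $\psi(g)=e_s(Q^*)$.

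Property (a) holds. The number of new images is bounded, because the numbers of pinned parts and of profiles are bounded.

We verify (b) for a $G_i$-part $Q$. If a shared edge enters $Q$, only Cases 1 and 2 occur, and (P3) applies. Otherwise, all edges entering $Q$ fall under Case 3 and have $G$-congruent images, or they all fall under Case 4 and their images enter $Q^*$.

Finally, consider a $G^\cup$-part $R$. If $R$ contains a pinned part, each image is an edge entering $R$ or the image of a shared edge entering $R$, so (P3) applies. If $R$ contains no pinned part but is entered by a shared edge, only Cases 1 and 3 occur, and (P3) applies again. Otherwise, all images are edges that enter $R^*$. ∎

For a set $X$ of hubs, let $\overline X$ be the set of the remaining hubs. Let $\Lambda[X]$ consist of the vectors of $\Lambda$ that vanish on $\overline X$, and define
$$\lambda(X)=\dim\Lambda-\dim\Lambda[X]-\dim\Lambda[\overline X].$$

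**Lemma 15.** *In a yes-instance, let $X$ be the set of hubs in $I$. Then $\lambda(X)$ is bounded.*

*Proof.* Take $\psi$ from Lemma 14 and extend it by the identity on edges outside $E_S$. For an admissible form $y$, define a local form $y'$ as follows. At vertices $v\notin I\cup S$, let $y'_v=y_v$. At vertices $v\in I$, let $y'_v=0$. For edges $e,f$ at $s\in S$, let $y'_s(e,f)=y_s(\psi e,\psi f)$.

Each $u\in L_H$ can be completed by edges of $H[I]$ to a set $m_H(u)$ that has even degree at all vertices of $I$. We choose $m_H$ to be linear. Let $M$ be the sum of the spaces $m_H(\psi(L_H))$ over all $H\in\mathcal H$. Its dimension is bounded.

Let $Z\in\mathcal Z(H)$. Then $u=Z\cap E_S$ lies in $L_H$. Obtain $\hat Z$ from $Z$ by replacing its edges incident to $I$ with $m_H(\psi u)$. By (a) and (b), we have $\hat Z\in\mathcal Z(H)$. For $Z\in\mathcal Z(H)$ and $Z'\in\mathcal Z(H')$, comparing the contributions vertex by vertex gives
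$$y'(Z,Z')=y(\hat Z,\hat Z')+\sum_{v\in I}y_v(\hat Z,\hat Z').$$
The last sum depends only on the two replacement sets, which lie in $M$. Hence $y'$ is admissible whenever $\sum_{v\in I}y_v$ vanishes on $M\times M$. This imposes at most $(\dim M)^2$ linear conditions on $y$.

At most $|S|\cdot b(G)^2$ further linear conditions ensure that $h(y')$ and $h(y)$ agree at the hubs in $S$. If all these conditions hold, Lemma 13 gives $h(y')\in\Lambda[\overline X]$ and $h(y)+h(y')\in\Lambda[X]$. So $\Lambda[X]\oplus\Lambda[\overline X]$ has codimension at most $(\dim M)^2+|S|\cdot b(G)^2$ in $\Lambda$. ∎

### 5.3 Treewidth + Number of Graphs + Maximum Number of Blocks

It remains to search $\mathcal A$ by dynamic programming over cosets, as in the trellis decoding of linear codes [21].

**Theorem 16.** *SEFE is FPT with respect to $\operatorname{tw}(G^\cup)+k+b(G)$.*

*Proof.* Compute $\mathcal A$ and reject if it is empty. Compute a nice tree decomposition of $G^\cup$ of width $O(\operatorname{tw}(G^\cup))$ whose root bag is empty [6]. For a node $t$, let $S$ be its bag, let $I$ be the set of vertices forgotten at or below $t$, and let $X_t$ be the set of hubs in $I$. If some $\lambda(X_t)$ exceeds the bound of Lemma 15, we reject.

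For a set $X$ of hubs, restrict the vectors of $\mathcal A$ to the coordinates of $X$. The resulting affine space $\mathcal A|_X$ consists of $2^{\lambda(X)}$ cosets of $\Lambda[X]$. The *table* of $X$ stores one transitive vector from each coset that contains such a vector. For a single hub $v$, we obtain the table by testing all $(b(v)-1)!$ transitive tournaments.

Let $X$ be the disjoint union of $X'$ and $X''$. We combine every entry for $X'$ with every entry for $X''$, discard the results outside $\mathcal A|_X$, and keep one vector per coset of $\Lambda[X]$. No coset is missed. Indeed, take a transitive vector in $\mathcal A|_X$ and replace its two restrictions by their stored representatives. This changes the vector by an element of $\Lambda[X']+\Lambda[X'']\subseteq\Lambda[X]$.

Each nonempty set $X_t$ equals the set of a child, arises from it by adding one hub, or is the disjoint union of the sets of two children. We can thus compute all tables in FPT time. By Corollary 7, we have a yes-instance if and only if the table at the root is nonempty. ∎

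The treewidth cannot be dropped from this parameterization by Theorem 11. The parameter $b(G)$ cannot be dropped, since SEFE is NP-hard for $k=3$ and pathwidth at most 5 [8]. The same is true for $k$.

**Theorem 17.** *When $k$ is part of the input, SEFE is NP-complete even if $G$ has maximum degree 4 and $G^\cup$ has treewidth at most 4.*

*Proof.* We modify the construction for $H=K_{1,4}$ from Theorem 10. Add three vertices $s_1,s_2,s_3$, and give every link its own input graph. Replace the three exclusive edges of a link by exclusive paths of length 4, whose middle vertices are $s_1$, $s_2$, and $s_3$, respectively, and whose other inner vertices are new.

The shared graph is still a forest. Each link still creates one theta graph in its input graph, so the proof of equivalence is unchanged. Deleting $s_1,s_2,s_3$ from $G^\cup$ leaves a forest, so the treewidth is at most 4. ∎

## 6 Conclusion

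For any number of input graphs, SEFE reduces to a linear system together with the choice of a cyclic order of the blocks at each vertex of the shared graph. With at most three blocks, this choice imposes no condition. With four blocks, it expresses a not-all-equal constraint, and three input graphs suffice to exploit it.

Our running time $2^{O(\operatorname{hw}(G)\log b(G))}+n^{O(1)}$ is optimal under ETH when $b(G)$ is bounded. Can the logarithmic factor be removed for large hubs, at least for fixed $k$?

Theorem 12 covers classes that are closed under disjoint union or under induced subgraphs. In other classes, a rigid part of the shared graph may prevent the hubs from interacting, so unbounded hub weight need not imply hardness. It would be interesting to classify these classes as well. Finally, our algorithms rely on Gaussian elimination. Can instances without hubs be solved in linear time?
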